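\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\ty}{\mathfrak{t}}
\newcommand{\up}{\upsilon}

\begin{document}
\title{Hurwitz numbers in characteristic two, supersingular curves, and a Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic two a double point of a branched cover is wildly ramified, and has a second local invariant besides its position. We count the covers of the projective line with given general local invariants and arbitrary tame profiles over $0$ and $\infty$. In genus $0$ and $1$, and in every degree, the generating series $H$ of these numbers equals a series $G$ built from a Dirac operator: the classical cut-and-join operator, with the parts divisible by $4$ deleted and the other even parts made fermionic. The fermions count covers that degenerate to the supersingular elliptic curve. As a consequence, $H$ satisfies no cut-and-join equation of the usual kind.

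In every genus we show that a cover missed by tame degeneration has non-ordinary reduction. That $G=H$ in genus at least $2$ is left as a conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field of characteristic two, and $f$ a function on a curve over $\kk$. At the mildest kind of ramification point,
\begin{equation}\label{local}
f=b\,(1+a_2t^2+a_3t^3+\cdots),\qquad a_2a_3\neq0 .
\end{equation}
The number $c=a_2^3/a_3^2$ does not depend on the parameter $t$, and the extension of complete local fields is $y^2+y=bc/(f-b)$. Such a point contributes $2$ to the Riemann--Hurwitz formula, and $(b,c)$ takes the place of a pair of simple branch points. Hurwitz's problem in characteristic two is to count the covers with given general $(b_1,c_1),\dots,(b_r,c_r)$. We solve it in genus $0$ and $1$.

\subsection{Recursions and positive characteristic}
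Over $\mathbb C$, Hurwitz numbers are determined by the cut-and-join equation. They were found in genus $0$ in \cite{h,gj0} and in genus $1$ in \cite{gj1,v}. Goulden, Jackson and Vakil \cite{gjv} used the formula of \cite{elsv} to describe them in all genera, and to show that they satisfy many recursions. All of this starts from the Riemann existence theorem, or from the fact that covers degenerate to admissible covers.

Both tools survive in characteristic larger than the degree \cite{f}. Below that, a family of covers can become inseparable. Some tame genus $0$ numbers with four branch points are computed in \cite{bo,bz}, and compactifications of certain wild Hurwitz spaces are constructed in \cite{m,hi}. We know of no published count of the covers considered here that holds in all degrees.

Several ideas below are borrowed. The sum over graphs for tame degenerations is modelled on \cite{cjm}. The function $w$ of Section~\ref{structure} is a form of the different function of Cohen, Temkin and Trushin \cite{ctt}. The function $\rho$ is a relative of the characteristic two Schwarzian of Sugiyama and Yasuda \cite{sy}; see also \cite{klw}. Formula (\ref{square}) is an instance of Parthasarathy's computation of the square of a Dirac operator \cite{p}.

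\subsection{Organization of the paper}
We first define the Hurwitz series $H$ and the operator series $G$, count the covers with one branch point, and state the main result, that $G=H$ in genus $0$ and $1$ (Theorem~\ref{main}).

Second, we give the branch points distinct non-archimedean absolute values and prove a maximum principle (Theorem~\ref{maxp}). It shows, in every genus, that a cover either is glued tamely from covers with one branch point or has non-ordinary reduction (Theorem~\ref{dich}). This settles genus $0$.

Third, we count the genus $1$ covers with supersingular reduction (Section~\ref{ss}). The local counts obey the Virasoro relations with central charge $1/2$, which identifies them with the fermionic part of $G$. Section~\ref{cons} has consequences and examples. We do not count the non-ordinary covers in genus at least $2$.

\subsection{For combinatorialists}
The rule expressed by $G$ is as follows. Make $2r$ ordinary cuts and joins, each involving two odd parts and one part congruent to $2$ modulo $4$. Give each even part the weight $2$ in place of its size, and multiply by $-1$ for each pair of even parts whose lifetimes overlap without being nested.

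We take from geometry the structure of analytic curves and their semistable models \cite{bpr}, rigid GAGA, the Tate curve, Weil reciprocity, and the following three facts. Let $\mathcal H$ be finite \'etale over a dense open subset of a torus over $\kk$. Let $\Sigma$ be the space of valuations, on the function fields of its components, that extend monomial valuations on the torus.
\begin{enumerate}
\item[F1.] Fix a point of the torus over an algebraically closed valued field, inducing a monomial valuation. The number of points above it that induce a given $\nu\in\Sigma$ is the ramification index of $\nu$ times its residue degree \cite{k}. We call this the \emph{multiplicity} of $\nu$.
\item[F2.] The map from $\Sigma$ to the real vector space of weights is open and proper, with finite fibres. Each point has arbitrarily small neighbourhoods in which all nearby fibres have the same total multiplicity \cite[\S3]{b}.
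\item[F3.] If $\mathcal H$ carries a family of smooth pointed curves, the metric dual graph of the stable reduction varies continuously on $\Sigma$ \cite{acp}.
\end{enumerate}

\section{Background}

\subsection{Algebraic notation}
For odd $a>0$, let $\alpha_a=a\,\partial/\partial p_a$ and $\alpha_{-a}=p_a$ act on $\Q[p_1,p_3,\dots]$. For even $n$ put $L_n=\frac12\sum_{a+a'=n}\no{\alpha_a\alpha_{a'}}$, where the colons move positive indices to the right. Then
$$[L_m,L_n]=(m-n)L_{m+n}+\delta_{m,-n}\,(m^3+2m)/24 .$$
For $n\equiv2\pmod4$ let $\psi_n$ be operators commuting with the $\alpha_a$, with $\psi_m\psi_n+\psi_n\psi_m=2\delta_{m,-n}$. They act on the space generated by a vacuum vector killed by all $\psi_n$ with $n>0$. We write $\langle\,\cdot\,\rangle_0$ for the expectation in this vacuum. The \emph{Dirac operator} is
$$D=\sum_{n\equiv2\ (4)}\psi_{-n}L_n .$$
The operators $\Lambda_m=\frac1{32}\sum_{n+n'=4m}(n'-n)\no{\psi_n\psi_{n'}}$ are the standard Virasoro operators of a free fermion, with central charge $1/2$. The two commutation rules give
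\begin{equation}\label{square}
D^2=V+16\sum_{m\in\Z}\Lambda_{-m}L_{4m}+N,
\end{equation}
where, summing over positive $n\equiv2\pmod 4$,
$$V=2\sum_n L_{-n}L_n,\qquad N=\sum_n\frac{n^3+2n}{24}\,\psi_{-n}\psi_n .$$

For integers $m_1,\dots,m_j$ with sum $0$, let $\langle m_1,\dots,m_j\rangle$ be $24$ times the connected part of $\langle\Lambda_{-m_j}\cdots\Lambda_{-m_1}\rangle_0$. By the Virasoro relations,
\begin{gather}
\langle m_1,\dots,m_j\rangle=0\ \text{ if } m_1\le0,\qquad \langle m,-m\rangle=m^3-m\ \text{ if } m>0,\label{vir1}\\
\langle\dots,m,m',\dots\rangle-\langle\dots,m',m,\dots\rangle=(m-m')\langle\dots,m+m',\dots\rangle\ \text{ if } j\ge3.\label{vir2}
\end{gather}
These rules determine the brackets, since a non-positive entry can be moved to the front.

\subsection{The Hurwitz generating series $H$}
Let $\kappa=(k_1,\dots,k_n)$ be odd integers with sum $0$. Consider a smooth connected genus $g$ curve $C$ with distinct points $P_1,\dots,P_n$ and a function $f$ with divisor $\sum k_lP_l$. The form $\omega=df/f$ has simple poles at the $P_l$. We call $(C,P_l,f)$ a \emph{simple cover} if $f$ has the form (\ref{local}) at every zero of $\omega$. The zeros $z_1,\dots,z_r$ are then double, and
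\begin{equation}\label{rh}
r=g-1+n/2 .
\end{equation}
Let $\mathcal H$ be the moduli stack of simple covers with the $z_i$ numbered.

\begin{lemma}\label{etale}
The $b_i$ and $c_i^2$ are regular on $\mathcal H$, and define an \'etale map $\mathcal H\to\mathbb G_m^{2r}$.
\end{lemma}

\begin{proof}
Deformations are governed by $\omega\colon T_C(-\sum P_l)\to\mathcal O_C$, which is injective with cokernel $\kk[t]/(t^2)$ at each $z_i$. So $\mathcal H$ is smooth of dimension $2r$, and a tangent vector adds an arbitrary $g_0+g_1t$ to $f$ at each $z_i$. In a family write $f=X(t^2)+tY(t^2)$, and let $s$ be the root of $Y$ near $0$. Then
$$b=X(s),\qquad c^2=\bigl(X'(s)^2+sY'(s)^2\bigr)^3/\bigl(b^2Y'(s)^4\bigr).$$
At $s=0$ we get $ds=g_1/Y'$, $db=g_0+X'ds$, and $d(c^2)=X'^4ds/(bY')^2$.
\end{proof}

\begin{definition}
The \emph{Hurwitz number} $H^g_\kappa$ is the degree of this map: the number of simple covers with given general $(b_i,c_i)$, each weighted by $1/\#\mathrm{Aut}$. The \emph{Hurwitz generating series} is
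$$H=\sum\frac{H^g_{(a_1,\dots,a_l,-a'_1,\dots,-a'_{l'})}}{l!\,l'!}\;q_{a_1}\cdots q_{a_l}\,p_{a'_1}\cdots p_{a'_{l'}}\frac{u^r}{r!},$$
summed over $g$ and over sequences $a,a'$ of positive odd integers with equal sums.
\end{definition}

Automorphisms occur only for $r=0$. Indeed they have odd order, because they fix $P_1$, and order at most two if they fix some $z_i$.

\begin{lemma}\label{one}
For $r=1$ we have
$$H^0_{(k_1,\dots,k_4)}=2\,\#\{l>1: k_1+k_l\equiv2\ (4)\},\qquad
H^1_{(a,-a)}=2\sum_{0<n<a,\ n\equiv2\,(4)}(a-n).$$
Consequently
\begin{equation}\label{V}
V=\frac1{4!}\sum H^0_{(k_1,\dots,k_4)}\no{\alpha_{k_1}\alpha_{k_2}\alpha_{k_3}\alpha_{k_4}}+\sum_{a>0} H^1_{(a,-a)}\,\alpha_{-a}\alpha_a .
\end{equation}
\end{lemma}

\begin{proof}
The value $b$ fixes the scale of $f$. In genus $0$ write $f=b\prod(1+x_lt)^{k_l}$, ramified at $t=0$. Then $\sum x_l=0$, so we can normalize the $x_l$ to $0,1,x,x+1$. Now $a_3=x^2+x$, and $a_2$ is $x^2+x+1$ plus the sum of the $x_l^2$ with $k_l\equiv3\pmod4$. If all $k_l$ are congruent modulo $4$, then $c=(x^2+x+1)^3/(x^2+x)^2$, which has $6$ solutions. Otherwise exactly two are congruent to $3$. Placing these at $0$ and $1$ gives $c=x^2+x$, which has $2$ solutions.

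In genus $1$ we need the degree of the regular function $c^2$ on the curve of pairs $(E,P)$ with $P\ne0$ and $aP=0$. We count its poles. The degree is $\frac12\sum_P\max(0,-v(c^2))$, summed over such points $P$ of the Tate curve with $v(q)=1$. There are $a$ points with $v(P)=i/a$ for each $0<i<a$.

For these, $0$ and $P$ cut the skeleton into two arcs on which $v(f)$ has slopes $i$ and $a-i$. The arc with even slope $n$ has length $\ell=(a-n)/a$. When $v(P)=0$ there is one arc, with $n=0$ and $\ell=1$. In both cases the reduction of $\omega$ at either end of this arc has two simple poles elsewhere, so it is regular and non-zero at the node. Hence at the middle of the arc, in a suitable coordinate,
$$f=\text{const}\cdot t^n\bigl(1+\epsilon(t+t^{-1})+O(\epsilon^2)\bigr),\qquad v(\epsilon)=\ell/2 .$$
The ramification point is near $t=1$, with $v(a_3)=\ell/2$ and $a_2=\binom n2+O(\epsilon)$. Thus $v(c)=-\ell$ if $n\equiv2\pmod4$, and $v(c)>0$ otherwise. Each even $n$ with $0<n<a$ arises from $2a$ points, and the formula follows.

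Normal ordering of $2\sum L_{-n}L_n$ gives (\ref{V}).
\end{proof}

\subsection{The relationship between $H$ and $D$}
Let $\Omega=\exp\sum_{a\text{ odd}}p_aq_a/a$, and define
$$G=\log\bigl(\langle e^{uD^2}\rangle_0\,\Omega\bigr),\qquad T=\log\bigl(e^{uV}\Omega\bigr).$$
A monomial with $u^r$ and $n$ factors $p_a,q_a$ is given the genus determined by (\ref{rh}). We write $G_g,T_g,H_g$ for the genus $g$ parts, and define coefficients $G^g_\kappa$, $T^g_\kappa$ as for $H$.

\begin{theorem}\label{main}
$H_0=G_0$ and $H_1=G_1$.
\end{theorem}

\begin{conjecture}\label{conj}
$H_g=G_g$ for all $g$.
\end{conjecture}

To prepare the proof, expand $G$ in connected diagrams by (\ref{square}) and Wick's theorem. The diagrams using only $V$ give $T$. A closed fermion loop through $j$ factors $\Lambda_{-m}L_{4m}$ and $s$ factors $N$ acts as one vertex with $2j$ half-edges and genus $1+s$. Hence $G_0=T_0$, and $G_1-T_1$ is a sum over trees containing one such vertex, with $s=0$.

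Explicitly, define a \emph{forest} for $\kappa$ to be a union of rooted trees with legs labelled $1,\dots,n$ and vertices labelled $1,\dots,r=n/2$, as follows.
\begin{itemize}
\item Roots have valence $2$, and other vertices have valence $4$.
\item For an edge $e$, let $k_e$ be the sum of the $k_l$ over the legs beyond $e$. The outer end of $e$ has the smaller label exactly when $k_e>0$.
\item The sum of the $k_l$ in the tree with root $i$ is $4m_i$, with $m_i\in\Z$.
\end{itemize}
Let $i_1<\dots<i_j$ be the roots. For any other vertex $\mathsf v$, let $\kappa(\mathsf v)$ consist of the weights of its three outer branches and minus their sum. Then
\begin{equation}\label{forest}
G^1_\kappa-T^1_\kappa=\sum_{\text{forests}}\frac{16^j}{24}\,\langle m_{i_1},\dots,m_{i_j}\rangle\prod_{\mathsf v}H^0_{\kappa(\mathsf v)}\prod_e|k_e| .
\end{equation}

\section{Structure theorems for degenerating covers}\label{structure}

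Let $r\ge1$ and $\beta\in\R^r$. Give $\kk(b_i,c_i)$ the monomial valuation with $v(b_i)=\beta_i$ and $v(c_i)=0$. Embed it in a complete algebraically closed field $K$ with value group $\R$. Then $H^g_\kappa$ is the number of simple covers over $K$ with invariants $(b_i,c_i)$. We write $X=O(Y)$ if $v(X)\ge v(Y)$, $X=o(Y)$ if $v(X)>v(Y)$, and $X\approx Y$ if $X-Y=o(Y)$.

Let $\Gamma$ be the metric dual graph of the stable model of $(C,P_l,z_i)$. Each point $y\in\Gamma$, vertex or not, has a valuation $v_y$ on $K(C)$ and a residue curve $C_y$ of genus $g_y$. A bar denotes reduction to $C_y$ after scaling by a constant. A point $x\in C_y$ corresponds to a direction along $\Gamma$ or to an open disc. The order of $\bar F$ at $x$ is, respectively, the slope of $v_y(F)$ or the number of zeros minus poles of $F$ in the disc. Let $n_y$ and $r_y$ be the numbers of points $P_l$ and $z_i$ carried by $y$.

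\subsection{A maximum principle}
Choose $t$ with $v_y(t)=0$ and $d\bar t\neq0$, and write $f=f_0+f_1t+f_2t^2+f_3t^3$ with the $f_i$ fourth powers. Since $1,\bar t,\bar t^2,\bar t^3$ are independent over the fourth powers, $v_y(f)=\min v_y(f_i)$. The Taylor expansion $f(t+\epsilon)/f(t)=1+A\epsilon+B\epsilon^2+\cdots$ has
$$A=(f_1+f_3t^2)/f,\qquad B=(f_2+f_3t)/f .$$
Put
$$w(y)=v_y(A),\qquad \rho=B/A^2,\qquad \varphi(y)=\max\bigl(w(y),-v_y(\rho)\bigr).$$
Changing $t$ replaces $(A,B)$ by $(At_1,Bt_1^2+At_2)$ with $v_y(t_1)=0\le v_y(t_2)$. So $w$ and $\varphi$ are well defined and piecewise affine on $\Gamma$, and $0\le w\le\varphi\le2w$. Call $y$ \emph{steep} if $\varphi(y)>w(y)$. At a steep point $\bar\rho$ is independent of $t$, and the slope of $\varphi$ in the direction $x$ is $-\ord_x\bar\rho$.

\begin{lemma}\label{loc}
\begin{enumerate}
\item[(a)] The function $w$ is affine on each edge, with slope $1+\ord_x\bar\omega$ in the direction $x$. Its slopes at $y$ add up to $2g_y-2+\val(y)+n_y-2r_y$.
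\item[(b)] If $w(y)=0$ then $\bar\omega=d\bar f/\bar f$. If $w(y)>0$ then $\bar\omega$ is exact, $n_y=0$, and the slopes of $w$ at $y$ are odd. At a positive local maximum of $w$ we have $r_y\geq1$ and $g_y+\val(y)\le r_y+1$.
\item[(c)] If $y$ is steep, then $\bar\rho/\bar f$ is a fourth power, and $\bar\rho$ has no pole at a disc containing no $z_i$.
\item[(d)] If $y$ carries $z_i$ and $w(y)>0$, then $\varphi(y)\ge\frac43w(y)$. If moreover $\bar\rho$ has a pole at $\bar z_i$, then equality holds, the pole has order $4$, and $\bar f$ is a fourth power.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On the annulus of an edge, $\omega$ is a unit times $dt/t$. The sum comes from $\deg\bar\omega=2g_y-2$.

(b) If $w(y)>0$ then $\bar f$ is a square, as is $f_1+f_3t^2$. So $\bar\omega$ is a square times $d\bar t$, and is exact with even orders. At a local maximum all slopes are at most $-1$, and (a) gives the second inequality. As $\val(y)\ge1$, stability excludes $r_y=0$.

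(c) Steepness means $v_y(B)<v_y(A)$, so $Bf\approx f_2$. Also $(Af)^2$ is a fourth power. On a disc with coordinate $t$, the function $\rho$ is regular away from the $z_i$. This includes the $P_l$, where $A$ has a simple pole and $B$ at most a double pole.

(d) Take $t$ to be a coordinate on the disc, vanishing at $z_i$. There $A$ is $a_3t^2$ times a unit of valuation $0$, so $w(y)=v(a_3)$. Since $v(c_i)=0$, we get $v_y(B)\le v(a_2)=\frac23w(y)$, which is the inequality. The order of $\bar\rho$ at $\bar z_i$ is the number of zeros of $B$ in the disc minus $4$, and it is divisible by $4$ by (c). So a pole forces $B$ to have no zeros. Then $v_y(B)=\frac23w(y)>0$ and $f\approx f_0$.
\end{proof}

\begin{theorem}\label{maxp}
Suppose the $\beta_i$ are distinct. Let $U$ be a connected component of $\{w>0\}$, and $\Pi\subset U$ the set where $\varphi|_U$ takes its maximum $M$. Every $y\in\Pi$ is of one of two kinds.
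\begin{itemize}
\item \emph{Flat}: $\bar\rho$ is constant, and $\Pi$ contains a neighbourhood of $y$.
\item \emph{Polar}: $y$ is a bivalent rational vertex carrying one $z_i$, with $w(y)=\max_Uw=\frac34M$ and both slopes of $w$ equal to $-1$. Here $\bar f$ is a fourth power, and $\bar\rho$ is the fourth power of a coordinate with its pole at $\bar z_i$.
\end{itemize}
At a local minimum $y$ of $w|_\Pi$, the curve $C_y$ is not ordinary.
\end{theorem}

\begin{proof}
If $y$ carries $z_i$ then $v_y(f)=\beta_i$, so $r_y\le1$ everywhere. By Lemma~\ref{loc}(b) and (d), $M\ge\frac43\max_Uw$. So the points of $\Pi$ are steep.

At $y\in\Pi$, maximality excludes poles of $\bar\rho$ in directions along $\Gamma$. Thus $\bar\rho$ is constant, or has a single pole, at some $\bar z_i$. In the second case (d) gives $w(y)=\frac34M$, so $w$ is maximal at $y$. By (c) and (d), $\bar\rho$ is the fourth power of a function of degree one, so $g_y=0$. Then (b) and stability give $\val(y)=2$, and (a) gives the slopes.

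At a polar point $\bar\rho$ has only one zero. So $\Pi$ continues in at least one of the two directions, and $w$ decreases there. A local minimum of $w|_\Pi$ is therefore flat, and all slopes of $w$ at it are positive. Then $\bar\omega$ is a non-zero regular exact form, so the Cartier operator of $C_y$ has a kernel.
\end{proof}

\subsection{Tame degenerations}
Let the $\beta_i$ be distinct, and choose $r-1$ circles about $0$ in the target that separate the $b_i$. Call a cover \emph{split} if over each circle it is a disjoint union of covers $t\mapsto t^a$ with $a$ odd.

\begin{theorem}\label{dich}
In every genus, the following are equivalent: the cover is split; $w\equiv0$; every $C_y$ is ordinary. The number of such covers is $T^g_\kappa$. In particular $H_0=T_0=G_0$.
\end{theorem}

\begin{proof}
Cut a split cover along the circles, and cap the pieces with covers $t\mapsto t^a$ of discs. By rigid GAGA we obtain $r$ possibly disconnected covers, each with one simple branch point $(b_i,c_i)$, together with isomorphisms over the circles. Conversely, after dividing $f$ by $b_i$, any such one-point cover is defined over the trivially valued field $\overline{\kk(c_i)}$. So it has the required form over the circles, and the pieces can be glued.

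A cover of a circle with $n_a$ components of degree $a$ has $\prod a^{n_a}n_a!$ automorphisms. This is the factor produced by contracting the $\alpha_a$ with the $\alpha_{-a}$. By (\ref{V}), split covers therefore have generating series $e^{uV}\Omega$, and connected ones have series $T$.

The residue curves of positive genus of a split cover are those of its pieces. They have genus one and are not defined over $\kk$, as $c_i$ is transcendental. So they are ordinary. If every $C_y$ is ordinary, then $w\equiv0$ by Theorem~\ref{maxp}.

Finally let $w\equiv0$. By Lemma~\ref{loc}(a) and stability, each vertex carries some $z_i$. So the preimages of the circles lie in the annuli of the edges and the discs of the $P_l$. There $\bar\omega=d\bar f/\bar f$ has a simple pole. Hence $f=\text{const}\cdot t^a(1+o(1))$ with $a$ odd, and the cover is split.
\end{proof}

\section{Supersingular covers in genus one}\label{ss}

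Now let $g=1$. It remains to show that the right side of (\ref{forest}) counts the covers that are not split.

\subsection{The shape of a supersingular cover}

\begin{lemma}\label{shape}
Let the $\beta_i$ be distinct, and the cover not split. Then $\Gamma$ is a tree with a supersingular root $y_0$, and $\{w>0\}$ is connected. The set $\Pi$ is the union of the paths from $y_0$ to the polar vertices. These paths have a common length $\ell$, and $w$ increases along them with slope $1$. Flat points carry no marked points. At a polar vertex, $\bar\rho$ vanishes in the outward direction.
\end{lemma}

\begin{proof}
Only one point $y_0$ can have a non-ordinary residue curve. By Theorem~\ref{maxp}, $U$ is unique and $y_0$ is the only local minimum of $w|_\Pi$. So $\Pi$ is connected, and $w$ increases on it away from $y_0$. Polar vertices are therefore ends of $\Pi$.

At $y_0$ the regular form $\bar\omega$ has no zeros, so the slopes are $1$ and there is no $z_i$. At an adjacent flat vertex, $\bar\omega$ has just one pole, of order two, so it has no zeros either. Continue by induction. By stability such a vertex is not an end of $\Pi$. The lengths agree because $w$ has the same value at all polar vertices.
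\end{proof}

Let $y_i$ $(i\in J)$ be the polar vertices, with $y_i$ carrying $z_i$, and put $j=\#J$. Let $S_i$ be the set of marked points beyond $y_i$. The sets $S_i\cup\{z_i\}$ partition the marked points. We call $\ty=(J,(S_i))$ the \emph{type} of the cover. Since $\bar f$ is a fourth power at $y_i$, the $k_l$ with $P_l\in S_i$ have sum $4m_i$ for an integer $m_i$. Since $\bar\omega$ has a pole in that direction, $S_i$ contains some $P_l$. Choose one and call it $Q_i$.

Write $C$ as
$$E_h\colon\ Y^2+hxY+Y=x^3,\qquad v(h)>0,$$
with no marked point in the residue disc of the origin. The $j$-invariant is $h^{12}/(h^3+1)$. Use the parameter $\tau=x/Y$ at the origin. Elsewhere $dx$ reduces to the invariant differential, so we compute $A$ and $B$ with $t=x$, and use $\xi_i=x-x(Q_i)$ as a coordinate on the residue disc of $Q_i$. Define
$$F_i(X)=\prod_{P_l\in S_i}\bigl(1+\xi_i(P_l)X\bigr)^{k_l}=1+\delta_iX+\delta_i'X^2+\cdots,\qquad R=\sum_{i\in J}m_iQ_i\in E_h,$$
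$$\up=\tau(R),\qquad\sigma=h/\up^2,\qquad\sigma_i=\delta_i/\up^{10}.$$
For $i\ne k$ let $d_{ik}=v(\xi_i(Q_k))$ if $Q_i$ and $Q_k$ have the same reduction, and $d_{ik}=0$ otherwise. Put $d_{ii}=\ell$. Then $d_{ik}<\ell$ for $i\neq k$, and
\begin{equation}\label{beta}
\beta_i=v_{y_0}(f)+4\sum_{k\in J}m_kd_{ik}\qquad(i\in J).
\end{equation}

\begin{lemma}\label{est}
\textup{(a)} In the situation of Lemma~\ref{shape}, $R$ reduces to the origin, $v(\up)=\ell$, and $w(y_i)=9\ell$. In particular $j\ge2$. The numbers $\sigma$, $1+\sigma$ and $\sigma_i$ are units, and
\begin{equation}\label{res}
\sum_{i\in J}\sigma_i\approx\sigma(1+\sigma)^2,\qquad c_i\approx\sigma_i^2/(1+\sigma)^8 .
\end{equation}

\textup{(b)} Conversely, let $f$ be any function on $E_h$ with divisor $\sum k_lP_l$, the $P_l$ being in groups of weights $4m_i$ about points $Q_i$. Suppose that $R$ reduces to the origin, $\ell:=v(\up)$ exceeds all $d_{ik}$ with $i\ne k$, both $\sigma$ and $1+\sigma$ are units, and $\xi_i(P_l)=O(\up^{10})$ in each group. Then the first relation of \textup{(\ref{res})} holds. If $\sigma_i$ is a unit, then $\omega$ has a double zero $z_i$ with $v(\xi_i(z_i))=\ell$, at which the second relation holds.
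\end{lemma}

\begin{proof}
We begin with two computations valid in both situations.

Write $f/f(0)=1+e_1\tau+e_2\tau^2+\cdots$ at the origin. For small $\epsilon$, the function $1+\epsilon x$ vanishes at two points whose parameters have product $\epsilon$ and sum $h\epsilon+\epsilon^2$. By Weil reciprocity, the product of the values of $f/f(0)$ at these points is $\prod(1+\epsilon x(P_l))^{k_l}$. The coefficients of $\epsilon$ and $\epsilon^2$ give
\begin{align}
he_1+e_1^2&=\textstyle\sum\delta_i,\label{w1}\\
e_1+he_3+he_1e_2+h^2e_2+e_2^2&=\textstyle\sum\bigl(\delta_i'+O(\delta_i)\bigr).\label{w2}
\end{align}

Next, $4R$ reduces to the origin by Abel's theorem. So does $R$, since $E_0$ has no point of order two. Let $\pi=o(1)$, and suppose that $\up^4=O(\pi)$ and all $F_i(1/\xi_i)=1+o(\pi)$ at $y_0$. We claim that
\begin{equation}\label{claim}
A=o(\pi)\quad\text{and}\quad B=\up^4+o(\pi)\quad\text{at }y_0 .
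\end{equation}
Divide $f$ by the fourth power of a function with divisor $\sum m_i(Q_i)+(0)-(R)$. This does not change $A$ or $B$, and the quotient $f^*$ may be taken to reduce to $1$. On the disc of the origin, $f^*$ is a unit times $1+\up^4/\tau^4$. On any other residue disc it is a unit times some of the $F_i(1/\xi_i)$. So for each residue disc, $f^*-\up^4x^2$ differs by $o(\pi)$ at $y_0$ from a function regular on that disc. A non-constant function on $E_0$ has a pole, so $f^*-\up^4x^2$ is a constant plus $o(\pi)$. This proves (\ref{claim}).

(a) Let $\zeta_i=\xi_i(z_i)$, and let $\zeta$ be any one of these, so $v(\zeta)=\ell$. By Lemma~\ref{shape} there are constants $\lambda,\mu$ with $A\approx\lambda$ and $B\approx\mu$ at all flat points, while
$$A\approx\lambda(1+\zeta_i^2/\xi_i^2),\qquad B\approx\mu\qquad\text{at }y_i .$$
Hence $c_i\approx\mu^3\zeta_i^4/\lambda^2$. Steepness gives $\lambda=o(\mu)$. Also $\mu=o(1)$, since $\bar f$ is a fourth power at $y_0$ by Lemma~\ref{loc}(c). It follows that $\lambda=o(\zeta^2)$. At the origin, $e_1\approx\lambda$, $e_2\approx\mu$ and $e_3=O(\lambda)$.

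On the closed disc $v(\xi_i)\ge\ell$, the function $f$ is a unit times $\xi_i^{4m_i}F_i(1/\xi_i)$. The coefficients of $\xi_i^{-2}$ in $A$ and of $\xi_i^{-4}$ in $B$ show that
$$\delta_i\approx\lambda\zeta_i^2,\qquad\delta_i'=o(\mu\zeta^4).$$
Now (\ref{w1}) gives $h=\sum\zeta_i^2+o(\zeta^2)$. Dividing (\ref{w2}) by $\lambda^2/\mu^2$, and putting $X=\mu^2/\lambda$, we get
$$X^2+X+\sum_{i\in J}c_i=o(1)+o(X^2).$$
As $\sum c_i$ is a unit, so is $X$. Therefore $\mu,\lambda,h,\delta_i$ have valuations $4\ell,8\ell,2\ell,10\ell$, and $\lambda\approx\mu^2+h^2\mu$.

The cubic coefficient of $F_i$ is $O(\lambda\zeta^4)$, by the bound on $A$ at $y_i$. The $k$th coefficient is $o(\zeta^k)$ for every $k\ge1$. So (\ref{claim}) applies with $\pi$ the larger of $\up^4$ and $\zeta^4$, and gives $\mu\approx\up^4$. Thus $\lambda\approx\up^8(1+\sigma)^2$. The relations (\ref{res}) are $\sum\delta_i\approx h\lambda$ and $c_i\approx\mu^3\delta_i^2/\lambda^4$.

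(b) By (\ref{claim}), $B\approx\up^4$ at $y_0$ and $e_2\approx\up^4$. The polar parts of $\omega$ are $O(\up^{10})$ at $y_0$. So either $A=O(\up^{10})$ there, or $\bar\omega$ is regular. Equation (\ref{w2}) excludes the first case, and then gives $A\approx e_1\approx\lambda:=\up^8(1+\sigma)^2$. Equation (\ref{w1}) is now the first relation.

Factor $f$ on the residue disc of $Q_i$ as a unit times $\prod\xi_k^{4m_k}F_k(1/\xi_k)$. The unit has $A\approx\lambda$ and $B\approx\up^4$ throughout the disc. Where $v(\xi_i)=\ell$, the other factors add $\delta_i/\xi_i^2+o(\lambda)$ to $A$, and $O(\up^7)$ to $B$. So $\omega$ has a double zero with $\xi_i^2\approx\delta_i/\lambda$. There $a_2\approx\up^4$ and $a_3\approx\lambda^2/\delta_i$.
\end{proof}

\subsection{Moving the branch points}

\begin{lemma}\label{move}
The number of covers of type $\ty$ depends only on the order of the $\beta_i$ with $i\in J$, and on the order of the $\beta_k$ with $z_k\in S_i\cup\{z_i\}$, for each $i$ separately.
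\end{lemma}

\begin{proof}
These orders define a convex open set of weights $\beta$, on which other coincidences among the $\beta_k$ are allowed. Let $\Sigma_\ty\subset\Sigma$ be the set where the reduction is supersingular and each of the sets $S_i$ and $S_i\cup\{z_i\}$ is cut off from the root by an edge. By F3 it is open. For distinct $\beta_k$ it consists of the covers of type $\ty$, and by F2 such points are dense in it. By F2 again, it suffices to show that $\Sigma_\ty$ is closed over our convex set.

Consider a limit of covers of type $\ty$. By (\ref{beta}), $\ell$ stays away from $0$. The $j$-invariant has valuation $24\ell$, so the limit is supersingular. The edge cutting off $S_i\cup\{z_i\}$ has length $\ell-\max_{k\ne i}d_{ik}$. If $\ell-d_{ik}\to0$ then $\beta_i-\beta_k\to0$ by (\ref{beta}), which is excluded. So these edges persist.

The function $w$ varies continuously. Indeed it vanishes at the vertices carrying the $P_l$, and its slope on an edge is determined by the numbers of $P_l$ and $z_k$ beyond it. In the limit, the vertex carrying $z_i$ is therefore a positive maximum of $w$. It carries no $z_k\in S_i$, since $\beta_k\neq\beta_i$. By Lemma~\ref{loc}(b) it is bivalent and carries no $P_l$. Its outer edge cuts off $S_i$.
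\end{proof}

\subsection{Counting covers of a given type}
Let $Z=E_0^j/E_0$ be the variety over $\kk$ of $j$ points $Q_i$ up to translation. Fix integers $m=(m_i)$ with sum $0$, not all zero. For a real valuation $\nu$ of $\kk(Z)$, trivial on $\kk$, let $d_{ik}$ be its value on a local equation of the divisor $Q_i=Q_k$. Let $\ell=d_{ii}$ be its value on a local equation of the pullback of the origin by $R=\sum m_iQ_i$.

Let $\theta\in\R^j$, with the differences $\theta_i-\theta_1$ $(i>1)$ independent over $\Q$. Let $\mathcal V(m,\theta)$ be the set of $\nu$ for which $d_{ik}<\ell$ whenever $i\neq k$, and $\theta_i-\sum_km_kd_{ik}$ is independent of $i$. By Abhyankar's inequality, such a $\nu$ has residue field $\kk$ and value group $\Gamma_\nu\cong\Z^{j-1}$. Put
$$I(m,\theta)=\sum_{\nu\in\mathcal V(m,\theta)}\Bigl[\Gamma_\nu:\sum_i\Z(\theta_i-\theta_1)\Bigr],\qquad I(0,\theta)=0 .$$

\begin{lemma}\label{count}
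The set $\mathcal V(m,\theta)$ is finite. Let $\beta_1>\dots>\beta_r$, and let $\theta$, indexed by $J$, be decreasing. Then the number of covers of type $\ty$ is
$$\frac{16^j}{48}\,I(m,\theta)\sum\prod_{\mathsf v}H^0_{\kappa(\mathsf v)}\prod_e|k_e| ,$$
summed over the forests with roots $J$ in which the legs and other vertices of the $i$th tree are those of $S_i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{move} we may move $\beta$, keeping the relevant orders. Take its coordinates independent over $\Q$, with $\beta_i=4\epsilon\theta_i$ for $i\in J$, and the others at distance at least $1$ from $0$. Each cover arises from $24$ choices of $h$ and of points on $E_h$ up to translation, as there are $12$ values of $h$ and two isomorphisms for each. We count these choices by F1.

\emph{The points $Q_i$.} \'Etale locally, the family $E_h^j/E_h$ is the product of $Z$ and the $h$-line. Fixing such identifications, a cover gives a valuation $\nu$ on $\kk(Z)$. Since $v(h)=2\ell$, the numbers $d_{ik}$ and $\ell$ of the cover are those of $\nu$. By (\ref{beta}), $\nu\in\mathcal V(m,\epsilon\theta)$. For now fix $\nu$, and suppose that $\ell$ is small.

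\emph{The trees.} We have $w\le9\ell$, with odd slopes on $U$. So $v_y(f)$ varies by at most a bounded multiple of $\ell$ on the closure of $U$, and this closure carries no $z_k$ with $k\notin J$. Let $y_i'$ be the vertex following $y_i$. Suppose $w(y_i')>0$. Then $w$ decreases on all its outer edges, since an increase would lead to a local maximum, and hence to some $z_k$. This contradicts Lemma~\ref{loc}(a). So $w(y_i')=0$, and $y_i'$ is at distance $10\ell$ from $y_0$.

As $U$ is connected, $w=0$ beyond $y_i'$. By Lemma~\ref{loc}(a), $y_i'$ has two outer branches, and every later vertex has one $z_k$ and four branches. This is a forest with roots $y_i'$, and $v(f)$ has slope $k_e$ along $e$.

\emph{Coordinates.} Fix the forest. Write $\xi_i(P_l)=\delta_is_l$ for $P_l\in S_i$. The $s_l$ are integral with sum $1$. They are parametrized by a cross-ratio $x_{\mathsf v}$ at each four-valent vertex and a smoothing parameter $t_e$ for each edge. The relation $\sum k_lP_l=0$ determines one $\delta_{i_0}$ by Hensel's lemma, since its linear coefficient is a unit. The solution is $O(\up^{10})$ when the other $\delta_i$ are, because $[2]\tau=h\tau^2+\tau^4+\cdots$. The $z_k$ are told apart by the values $\beta_k$. So, up to henselization, the function field is generated over $\kk(Z)$ by the independent elements
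$$\sigma,\qquad\sigma_i\ (i\ne i_0),\qquad x_{\mathsf v},\qquad t_e,\qquad b_{i_0}.$$

The first three kinds are $r$ units. Their residues generate a field containing those of all $c_k^2$, so they are algebraically independent. The values of the last two kinds are determined by $\beta$, and are independent modulo $\Gamma_\nu\otimes\Q$. Hence $\nu$ and the forest determine the valuation: it is the monomial extension of $\nu$. Conversely, by Lemma~\ref{est}(b), this monomial extension does give covers of type $\ty$ over $\beta$.

\emph{The multiplicity.} In the residue field, (\ref{res}) reads
$$c_i^{1/2}=\sigma_i/(1+\sigma)^4,\qquad\sum_{i\in J}c_i^{1/2}=\sigma/(1+\sigma)^2 .$$
So the residue degree over $\kk(c_1^2,\dots,c_r^2)$ is $2\cdot4^j\prod H^0_{\kappa(\mathsf v)}$. The $\beta_k$ are triangular in our generators of the value group. So the ramification index is $4^{j-1}\prod|k_e|$ times the index of $\nu$ in the sum defining $I$. Multiplying and dividing by $24$ gives the stated contribution.

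\emph{Finiteness.} We have $\mathcal V(m,\epsilon\theta)=\epsilon\mathcal V(m,\theta)$. Apply the above to a type in which each $S_i$ is a pair of points with orders $4m_i+1$ and $-1$. No smallness is needed then, and every $\nu$ contributes, so $\mathcal V(m,\theta)$ is finite. Hence for small $\epsilon$ all the numbers $\ell$ are small, as we assumed.
\end{proof}

\subsection{The Virasoro relations}

\begin{lemma}\label{I}
If $\theta_1>\dots>\theta_j$ then $I(m,\theta)=2\langle m_1,\dots,m_j\rangle$.
\end{lemma}

\begin{proof}
Use the type in which each $S_i$ is a pair. By Lemmas~\ref{move} and~\ref{count}, $I(m,\theta)$ depends only on the order of the $\theta_i$. We check (\ref{vir1}) and (\ref{vir2}) for $I/2$.

The function $v_y(f)$ on $\Pi$ is non-constant, and harmonic away from the $y_i$. So its maximum is attained only at $y_1$, and its slope $4m_1$ towards $y_1$ is positive. Thus $I=0$ if $m_1\le0$.

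For weights $(m,-m)$ with $m>0$, write $m=2^am_0$ with $m_0$ odd. Here $Z=E_0$, and $\nu$ is a multiple of the order of vanishing at one of the $m_0^2$ points killed by $m$. In units of that order, $\ell=4^a$. Also $d_{12}$ is $1$ at the origin and $0$ at the other points. Since $\theta_1-\theta_2=2m(\ell-d_{12})$, we get $I=2m(4^am_0^2-1)=2(m^3-m)$.

Now let $j\ge3$. Let $\theta$ approach, from either side, a point where $\theta_i=\theta_k$ is the only coincidence. By F2, the covers that converge to points of the open set $\Sigma_\ty$ are equally numerous on the two sides. By the proof of Lemma~\ref{move}, the others are those for which $s=\ell-d_{ik}$ tends to $0$. For these,
$$\theta_i-\theta_k=(m_i-m_k)s .$$
So they occur only where $\theta_i-\theta_k$ has the sign of $m_i-m_k$, and $\theta$ determines $s$.

Forget $Q_i$ and give $Q_k$ the weight $m_i+m_k$, to get $Z'$, $m'$ and $R'$. With $\eta=Q_i-Q_k$ we have $Z=Z'\times E_0$ and $R=R'+m_i\eta$. Let $\nu'$ be the restriction of $\nu$ to $Z'$.
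\begin{itemize}
\item If $m_i$ is even, $m_i\eta$ has valuation at least $4d_{ik}>\ell$. So $\ell'=\ell$, and $\nu$ is the monomial extension of $\nu'$ that gives $\eta$ the value $\ell'-s$.
\item If $m_i$ is odd, $R$ is an \'etale coordinate on the second factor. So $\ell'=d_{ik}$, and $\nu$ is the monomial extension of $\nu'$ that gives $R$ the value $\ell'+s$.
\end{itemize}
In particular there is no such $\nu$ if $m'=0$. Otherwise $\nu'\in\mathcal V(m',\theta')$, where $\theta'$ is obtained from $\theta$ by omitting $\theta_i$ and adding a fixed integer multiple of $s$ to $\theta_k$. Every such $\nu'$ occurs when $s$ is small, because the coordinates of $\theta'$ stay apart, which keeps $\ell'$ away from $0$ and from the off-diagonal $d'$.

Finally $\Gamma_\nu=\Gamma_{\nu'}\oplus\Z s$, so the index of $\nu$ is $|m_i-m_k|$ times that of $\nu'$. The value of $I$ on the side $\theta_i>\theta_k$ therefore exceeds its value on the other side by $(m_i-m_k)I(m',\theta')$. This is (\ref{vir2}).
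\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Genus $0$ is part of Theorem~\ref{dich}. In genus $1$ that theorem says that $H^1_\kappa-T^1_\kappa$ counts the covers that are not split. Summing Lemma~\ref{count} over all types, and using Lemma~\ref{I}, gives the right side of (\ref{forest}).
\end{proof}

\section{Consequences and applications}\label{cons}

\begin{example}[Polynomials]
The number of polynomials of odd degree $d$ with given general local invariants, up to affine changes of variable, is $H^0_{(1^d,-d)}/d!$. Only joins of three parts contribute. By Lemma~\ref{one}, a join has weight $6$ if the three parts are congruent modulo $4$, and weight $2$ otherwise. For $d=3,5,7,9$ we get $1,\ 3,\ 63,\ 873$.

The case $d=5$ can be checked by hand. With the ramification at $0$ and $1$, we have $f=X(t^5+t^3)+Yt^2+Wt^4+b_1$. The conditions are
$$Y^3=b_1c_1X^2,\qquad(X+Y)^3=b_2c_2X^2,\qquad Y+W=b_1+b_2,$$
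and there are three solutions with $X\ne0$.
\end{example}

\begin{example}[The first supersingular covers]\label{first}
For $g=1$ and $n=4$, only forests with two roots contribute, and
$$H^1_\kappa=T^1_\kappa+\sum\frac{s(s^2-16)}6 .$$
The sum is over the pairs $\{l,l'\}$ for which $s=k_l+k_{l'}$ is a positive multiple of $4$. For $\kappa=(7,1,-7,-1)$, which has degree $8$, there are $64$ covers with supersingular reduction.
\end{example}

\begin{corollary}
There is no degree-preserving linear operator $V'$ on $\Q[p_1,p_3,\dots]$ such that $\partial e^H/\partial u=V'e^H$.
\end{corollary}

\begin{proof}
Setting $u=0$ and using (\ref{V}) gives $V'=V$. Then $H=T$, contrary to Example~\ref{first}.
\end{proof}

\begin{example}[Low degree, all genera]
In degree at most $3$ the only even part is $2$, and at most one is present at a time. So Conjecture~\ref{conj} predicts the classical numbers with $2r$ simple branch points. For covers unramified over $0$ and $\infty$ this is correct. The only double cover is $y^2+y=\sum b_ic_i/(f-b_i)$, of genus $r-1$. The triple covers correspond to the $(9^{r-1}-1)/2$ subgroups of order $3$ in its Jacobian.
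\end{example}

In higher genus the term $N$ of (\ref{square}) contributes, as do diagrams with several fermion loops. By Theorem~\ref{dich}, Conjecture~\ref{conj} says exactly that the diagrams containing fermions count the covers with non-ordinary reduction.

\end{document}
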